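# Rigidity of area-minimizing hyperbolic surfaces with cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nunes proved that a three-manifold with scalar curvature $R\ge-2$ splits along a closed, locally area-minimizing surface of area $-2\pi\chi$. We remove the compactness assumption on the surface. The ambient manifold is only assumed to be complete: we need no further curvature bound, no injectivity radius bound, no asymptotic condition and no incompressibility. The proof uses capillary surfaces whose contact angle is prescribed by the Busemann functions of the cusps.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, connected, oriented Riemannian three-manifold without boundary, $R$ is its scalar curvature, and $|\Sigma|$ denotes area.

### Previous results

Nunes [Nu] proved that if $R\ge-2$, then a closed, two-sided, locally area-minimizing surface $\Sigma$ of genus at least two satisfies
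$$|\Sigma|\ge-2\pi\chi(\Sigma).\tag{1}$$
If equality holds, then $\Sigma$ has curvature $-1$ and a neighborhood of $\Sigma$ is a Riemannian product. Micallef and Moraru [MM] gave another proof. Ambrozio [Am] extended the theorem to free boundary surfaces, and Moraru [Mo] to higher dimensions. Cruz [Cr] recently proved a version for noncompact manifolds with bounded geometry and compact boundary. In all these results the surface is compact.

For complete noncompact stable surfaces of finite area, (1) follows from a theorem of Bérard and Castillon [BC]. Their theorem also shows that in the equality case $\Sigma$ is hyperbolic and totally geodesic, but it says nothing about $M$ away from $\Sigma$. Lima [Lim] studied rigidity for finite-area constant mean curvature surfaces in negatively curved manifolds.

For $R\ge0$, Chodosh, Eichmair and Moraru [CEM] proved that an area-minimizing cylinder forces $M$ to be flat; see [HW] for a version with boundary. To my knowledge, no splitting theorem along a noncompact area-minimizing surface was known under the hypothesis $R\ge-2$.

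### New results

Let $\mathbf M$ denote mass. The flat norm of a locally integral 2-cycle $X$ of finite mass is
$$\mathcal F(X)=\inf_Q\{\mathbf M(X-\partial Q)+\mathbf M(Q)\},$$
where $Q$ ranges over compactly supported integral 3-currents.

Let $0<\varepsilon\le\infty$. An oriented, properly embedded surface $\Sigma$ of finite area is **$\varepsilon$-minimizing** if $\mathbf M(\Sigma+X)\ge|\Sigma|$ for every compactly supported integral 2-cycle $X$ with $\mathcal F(X)<\varepsilon$. It is **homologically $\varepsilon$-minimizing** if this is required only for $X=\partial Q$ with $Q$ compactly supported.

The case $\varepsilon=\infty$ gives the usual absolutely, or homologically, area-minimizing surfaces. A closed surface that minimizes area among $C^1$-close surfaces is $\varepsilon$-minimizing for some $\varepsilon>0$; see Section 6.

**Theorem A.** *Let $M$ be complete with $R\ge-2$. Let $\Sigma\subset M$ be a connected, oriented, properly embedded surface without boundary, of finite area and possibly noncompact. Assume one of the following:*

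*(a) $\Sigma$ is $\varepsilon$-minimizing;*

*(b) $\Sigma$ is homologically $\varepsilon$-minimizing, and no simple loop around an end of $\Sigma$ is null-homotopic in $M$.*

*Then $\Sigma$ has finite topology and satisfies (1). If equality holds, then the induced metric $g_\Sigma$ has curvature $-1$, and the normal exponential map*
$$\Psi:\Big(\big(-\tfrac{\varepsilon}{|\Sigma|},\tfrac{\varepsilon}{|\Sigma|}\big)\times\Sigma,\ dt^2+g_\Sigma\Big)\to M,\qquad\Psi(t,x)=\exp_x(t\nu(x)),$$
*is a local isometry. It is an embedding on $(-\tau,\tau)\times\Sigma$ for some $\tau>0$. If $\varepsilon=\infty$, it is a Riemannian covering $\mathbb R\times\Sigma\to M$.*

The new content is the splitting for noncompact $\Sigma$, both local and global. Every complete oriented hyperbolic surface of finite area occurs, as a slice of $\mathbb R\times\Sigma$. Section 6 shows that the splitting can fail if $M$ is incomplete, unlike in Nunes's theorem. It can also fail for hyperbolic surfaces of infinite area.

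We deduce a statement with no minimality hypothesis. For a surface $F$ with components $F_i$, put $\chi_-(F)=\sum_i\max\{0,-\chi(F_i)\}$. For $\alpha\in H^1(M;\mathbb Z)$, let $x(\alpha)$ be the infimum of $\chi_-$ over properly embedded oriented surfaces dual to $\alpha$. For closed $M$ this is the Thurston norm.

**Corollary B.** *Let $M$ be complete with $R\ge-2$. Every properly embedded oriented surface $F$ dual to $\alpha$ satisfies $|F|\ge2\pi x(\alpha)$. If $0<|F|=2\pi x(\alpha)<\infty$, then $M$ is isometrically covered by $\mathbb R\times\Sigma$ for a complete hyperbolic surface $\Sigma$ of finite area.*

For closed $M$, compare [Re] and [Nu].

### Method

We follow the general strategy of [AR], [Liu], [CCE] and [CEM]: we perturb the area functional to produce further minimizers near $\Sigma$. The passage to a cover is also taken from [CEM].

The main obstacle is that a nearby minimizer might cap off a cusp. This would raise $\chi$ and destroy the equality in (1). The argument that excludes caps in [CEM] uses the infinite area of a half-cylinder. Here, caps may have arbitrarily small area.

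We instead use surfaces with boundary on $\Sigma$ itself, with prescribed mean curvature and contact angle $\Theta$. For such surfaces in scalar curvature geometry, see [Gr], [Li] and [Wu]. Our choice is
$$\tan(\Theta/2)=b\,e^{\sigma},$$
where $\sigma$ is the depth in the cusps and $b\to0$. With this choice, the angle term in the stability inequality is exactly the area of the part of $\Sigma$ left uncovered. Moreover, capping a cusp costs more than the perturbation can gain.

## 2. Preliminaries

We use the standard theory of sets of finite perimeter [Ma]. We write $P(E)$ for the perimeter of $E$ in $M$, and $\partial E$ for its boundary current or the support of that current. For a surface with unit normal $\nu$ we put $A=\nabla\nu$ and $H=\operatorname{tr}A$. The Gauss equation is
$$\operatorname{Ric}(\nu,\nu)+|A|^2=\tfrac12(R+|A|^2+H^2)-K.\tag{2}$$

**Lemma 1.** *If $R\ge-2$, a complete, connected, oriented, stable minimal surface of finite area has finite topology and satisfies (1). If equality holds, then $A=0$, $R=-2$, $K=-1$ and $\operatorname{Ric}(\nu,\nu)=0$ along it.*

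*Proof.* We use [BC, Theorem 1.1], whose closed case is elementary. It concerns a complete connected orientable surface on which $-\Delta+K+q\ge0$, with $q_+$ integrable. It states that the surface has finite topology, that $q$ is integrable, and that $2\pi\chi+\int q\ge0$, with equality only if $K+q=0$.

By (2), this applies with $q=-\frac12(R+|A|^2)\le1$ and gives (1). Equality in (1) forces $q=1$ and $K=-1$. The rest follows from (2). ∎

From here through Section 4, $\Sigma$ is as in Theorem A and $|\Sigma|=-2\pi\chi(\Sigma)$. Thus $\Sigma$ is a totally geodesic hyperbolic surface with $n\ge0$ cusps.

Let $\mathcal Z_0$ be the group of compactly supported integral 2-cycles in case (a), and the group of boundaries of compactly supported integral 3-currents in case (b). Let $\mathcal Z$ be its $\mathcal F$-closure among locally integral cycles of finite mass. Since $\mathcal Z_0$ contains all the boundaries $\partial Q$ in the definition of $\mathcal F$, every element of $\mathcal Z$ is also a limit in mass of elements of $\mathcal Z_0$. Hence
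$$X\in\mathcal Z,\quad\mathcal F(X)<\varepsilon\quad\Longrightarrow\quad\mathbf M(\Sigma+X)\ge|\Sigma|.\tag{3}$$

**Lemma 2.** *If $E_j\to E$ in $L^1_{\rm loc}(M)$ and $\limsup P(E_j)\le P(E)<\infty$, then $\mathcal F(\partial E_j-\partial E)\to0$.*

*Proof.* Given $\lambda>0$, choose a ball $B_r$ with $P(E;M\setminus B_r)<\lambda$. By lower semicontinuity, $P(E_j;M\setminus B_r)<2\lambda$ for large $j$. By the coarea formula there are $r_j\in(r,r+1)$ such that the slice of $1_{E_j}-1_E$ along $\partial B_{r_j}$ has mass tending to zero. Taking $Q=(1_{E_j}-1_E)1_{B_{r_j}}$ gives $\mathcal F(\partial E_j-\partial E)\le3\lambda+o(1)$. ∎

**Lemma 3.** *In case (a) there is $\eta>0$ with the following property. Let $Z$ be a locally integral 2-cycle that agrees, outside a compact set, with the sum of some of the cusps of $\Sigma$. If $\mathbf M(Z)<\eta$, then $Z\in\mathcal Z$.*

*Proof.* Such cycles fall into at most $2^n$ classes modulo $\mathcal Z_0$. If the infimum of mass on a class is zero, the whole class lies in $\mathcal Z$. Choose $\eta>0$ below all the positive infima. ∎

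In case (b), set $\eta=1$.

## 3. Construction of nearby hyperbolic surfaces

In this section we also assume that $\varepsilon<\infty$ and that $\pi_1(\Sigma)\to\pi_1(M)$ is onto. Then every loop has intersection number zero with $\Sigma$, so $M\setminus\Sigma$ has two components. Call one of them $E_0$, and let $N$ be the closure of the other. Orient $\Sigma$ as $\partial E_0$.

A **leaf** is a connected, properly embedded, totally geodesic surface $L=\partial E_L$ such that
$$E_L\supset E_0,\qquad K_L=-1,\qquad|L|=|\Sigma|,\qquad L-\Sigma\in\mathcal Z.$$

**Lemma 4.** *Let $L_j$ be leaves containing points $p_j\to p$. A subsequence converges smoothly on compact sets, possibly with multiplicity, to a properly embedded totally geodesic surface. Let $L$ be its component through $p$.*

*If $|L|>|\Sigma|-2\pi$, then $L$ is a leaf, $L_j\to L$ with multiplicity one, and $\mathcal F(L_j-L)\to0$. If $p\in\Sigma$, this holds with $L=\Sigma$.*

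*Proof.* The $L_j$ are embedded and totally geodesic, and have bounded area. So a subsequence converges, and the limit has area at most $|\Sigma|$, counted with multiplicity. The area of a complete finite-area hyperbolic surface is a multiple of $2\pi$. Hence $|L|>|\Sigma|-2\pi$ forces $|L|=|\Sigma|$. Then $L$ is the entire limit and has multiplicity one, so it bounds the limit of the sets $E_{L_j}$. Now apply Lemma 2.

If $p\in\Sigma$, then $L\subset N$ is tangent to $\Sigma$ at $p$, so $L=\Sigma$. ∎

**Proposition 5.** *There are leaves disjoint from $\Sigma$ that converge to $\Sigma$ smoothly on compact sets, with multiplicity one.*

The proof occupies the rest of this section.

### Step 1. The functional

Choose $a>0$ so small that
$$(2n+2)a<\min\{\eta,\varepsilon/2,2\pi\}\tag{4}$$
and that $\Sigma$ has disjoint cusp neighborhoods $V_1,\dots,V_n$ of area $a$ each. Each $V_i$ is $[0,\infty)\times\mathbb R/\mathbb Z$ with the metric $d\sigma^2+a^2e^{-2\sigma}d\theta^2$. On $V_i$ we have
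$$|\nabla\sigma|=1,\qquad\Delta_\Sigma\sigma=-1.$$

Let $C$ be the closure of $\Sigma\setminus\bigcup V_i$. Extend $\sigma$ smoothly so that it is negative in the interior of $C$. If $n=0$, take $C=\Sigma$ and $\sigma=-1$. Near $\Sigma$ we use Fermi coordinates $(t,x)$, with $t\ge0$ on $N$, and extend $\sigma$ independently of $t$.

By Lemma 2 and (3), there are a bounded open set $B\supset C$ in $M$ and a number $v>0$ with the following property.

> $(*)$ If $F\triangle E_0$ is bounded and $\operatorname{Vol}((F\triangle E_0)\cap B)\le v$, then $P(F)\ge|\Sigma|$. If in addition $P(F)\le|\Sigma|+v$, then $\mathcal F(\partial F-\Sigma)<\varepsilon/2$.

Indeed, the second assertion follows by contradiction, letting $B$ exhaust $M$ and $v\to0$. The first then follows from (3).

For small $b>0$, define two thin bounded regions in $N$ and a unit vector field:
$$G^0=\{0\le t<-6b\sigma\},\qquad G=\{0\le t<6b(1-\sigma)\},\qquad Y=\frac{\nabla(t+6b\sigma)}{|\nabla(t+6b\sigma)|}.$$
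Since $\Sigma$ is minimal, there is a constant $\kappa$, independent of $b$, such that $|\operatorname{div}Y|\le\kappa b$ on $G$.

Let $0<\delta<\frac14\min\{a,v\}$ be small. Choose $f\in C_c^\infty(N)$ such that
$$\begin{gathered}f\le0\ \text{ and }\ \partial_tf\le0\ \text{ on }\Sigma,\\ f=-\kappa-1\ \text{ and }\ \partial_tf=-1\ \text{ on }\Sigma\cap\{\sigma\le1\},\\ \int_N(1_B-f)_+\le\delta.\end{gathered}\tag{5}$$
To construct $f$, take a nonnegative function in $C_c^\infty(\operatorname{int}N)$ that equals $1$ on most of $B\cap N$, and add $-(\kappa+1+t)\psi(x)\zeta(t)$. Here $\psi$ and $\zeta$ are nonnegative cutoffs, $\psi=1$ on $\{\sigma\le1\}$, and $\zeta$ equals $1$ near $0$ and has very small support.

From now on $b$ is small in terms of all the preceding choices. Constants in $O(\cdot)$ may depend on those choices. Put
$$\Theta=2\arctan(be^\sigma):\Sigma\to(0,\pi).$$

Since $N$ is complete, there is a smooth proper function $\rho:N\to[0,\infty)$ with $|\nabla\rho|\le1$ and with $\partial_t\rho=0$ on $\Sigma$. To obtain it, smooth a distance function, correct its normal derivative in a thin collar using a partition of unity, and rescale.

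Let $\Phi$ solve $\Phi'=\xi\cdot(\Phi^2/2+b^2)$ with $\Phi(0)=0$. Here $0\le\xi\le1$ is smooth, vanishes on a long initial interval, and eventually equals $1$. Then $\Phi$ blows up at a finite value $\ell$. By translating $\xi$ we arrange that $\ell$ is a regular value of $\rho$, and that $\Phi\circ\rho$ vanishes near
$$\{\rho\le1/b\}\cup\big(\Sigma\cap\{\sigma\le-\log b\}\big).$$
In particular it vanishes on $B\cap N$, on $G$ and on $\operatorname{spt}f$.

Set $h=bf+\Phi\circ\rho$ on $\{\rho<\ell\}$. For every unit vector $\nu$,
$$\partial_\nu h-\tfrac12h^2\le b\,\partial_\nu f+b^2,\qquad\text{and}\qquad h\cot\Theta\le0\ \text{ on }\Sigma.\tag{6}$$
For the second inequality, note that $\Theta<\pi/2$ on $\Sigma\cap\operatorname{spt}f$, while $\Theta\ge\pi/2$ wherever $\Phi\circ\rho>0$.

For a set $\Omega\subset N$ of finite perimeter, let $W\subset\Sigma$ be its trace, and put $U=\Sigma\setminus W$ and $E=E_0\cup\Omega$. Define
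$$\begin{aligned}\mathcal A(\Omega)&=P(\Omega;\operatorname{int}N)-\int_W\cos\Theta+\int_\Omega h\\&=P(E)-|\Sigma|+\int_W(1-\cos\Theta)+\int_\Omega h.\end{aligned}$$
We minimize $\mathcal A$ subject to
$$G^0\subset\Omega\subset\{\rho<\ell\},\qquad\operatorname{Vol}(\Omega\cap B)\le v.$$
The set $\{\rho\le\ell\}$ is compact, $|\cos\Theta|<1$ on its intersection with $\Sigma$, and $h$ is bounded below. So the direct method gives a minimizer $\Omega$.

### Step 2. Estimates and regularity

The set $G$ is admissible, and $\mathcal A(G)=O(b^2)$. Therefore
$$P(E)-|\Sigma|+\int_W(1-\cos\Theta)\le-b\int_\Omega f+O(b^2).\tag{7}$$
By (5), this gives
$$\big(P(E)-|\Sigma|\big)+\int_W(1-\cos\Theta)+b\operatorname{Vol}(\Omega\cap B)\le2\delta b.\tag{8}$$
All three terms on the left are nonnegative, the first by $(*)$. In particular, $\operatorname{Vol}(\Omega\cap B)\le2\delta<v/2$, so the volume constraint is inactive.

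*The inner constraint is inactive.* The divergence theorem gives
$$\mathcal A(\Omega\cup G)-\mathcal A(\Omega)\le\int_{G\setminus\Omega}(\operatorname{div}Y+h)+\int_{U\cap\{\sigma<1\}}\big(\langle Y,\partial_t\rangle-\cos\Theta\big).$$
The first integrand is negative by (5). Since $\Omega\supset G^0$, the second integral is over a subset of $\{0\le\sigma<1\}$. On that set, $\langle Y,\partial_t\rangle=\cos(\arctan6b)$ and $\Theta\le2eb<\arctan6b$. So the second integrand is also negative. Minimality gives $\Omega\supset G$.

*The outer constraint is inactive.* Take $\ell'$ close to $\ell$. On $\{\ell'\le\rho<\ell\}$, the unit field $Y'=\nabla\rho/|\nabla\rho|$ is tangent to $\Sigma$, and we have $h>|\operatorname{div}Y'|$ and $\cos\Theta\le0$. By the divergence theorem, deleting $\Omega\cap\{\rho>\ell'\}$ strictly decreases $\mathcal A$ unless this set is null.

Thus $\Omega$ is an unconstrained local minimizer of a capillary functional with smooth data and contact angle in $(0,\pi)$. In dimension three such minimizers have no singularities, in the interior or along the contact line [Ta], [DM1], [DM2]. Higher regularity follows from elliptic theory. So
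$$S=\overline{\partial\Omega\cap\operatorname{int}N}$$
is a smooth compact embedded surface with $\partial S=S\cap\Sigma$. It has $H=-h$ with respect to the normal $\nu$ pointing out of $\Omega$. It meets $\Sigma$ at the angle $\Theta$, measured inside $\Omega$.

### Step 3. A graph over the core

Fix a small neighborhood $O\subset B$ of $C$ lying over $\{\sigma<1/2\}$. In $O$, the set $E$ contains the subgraph $E_0\cup G$, whose boundary has uniformly bounded curvature. Also $|h|\le1$ on $O\cap N$.

Suppose $F\triangle E$ is compactly contained in a small ball in $O$. Then $(F\cap N)\cup G$ is an admissible competitor with the same trace as $\Omega$. The divergence theorem for $Y$ gives
$$P(F\cup E_0\cup G)\le P(F)+c\operatorname{Vol}(F\triangle E).$$
Hence
$$P(E)\le P(F)+(c+1)\operatorname{Vol}(F\triangle E).$$
The constant $c$ and the size of the ball are independent of $\delta$ and $b$.

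We also have $\operatorname{Vol}((E\triangle E_0)\cap O)\le2\delta$. Uniformly almost-minimizing boundaries that converge in $L^1$ to a smooth boundary converge in $C^1$ [Ma, Chapter 26]. So for small $\delta$, the intersection of $S$ with a fixed cylinder $(-r,r)\times C$ is a single graph $\Gamma$ over $C$. Its $C^1$ norm tends to zero with $\delta$, uniformly for small $b$.

We take $\delta$ so small that $\Gamma\subset\{t<r/4\}$ and $|\Gamma|\ge|C|-a$. By (8),
$$|S\setminus\Gamma|+|U|=P(E)-|\Gamma|\le(n+2)a.\tag{9}$$

### Step 4. No topology is lost

Let $S_0$ be the component of $S$ containing $\Gamma$. It is disjoint from $C$. Our assumption on $\pi_1$ gives $H_1(M,\Sigma)=0$, hence $H_1(N,\Sigma)=0$. Thus every loop in $N$ is homologous to a cycle in $C$, and so $S_0$ separates $N$.

Let $\Omega_0$ be the component of $N\setminus S_0$ containing $C$. It may be unbounded. It lies on the same side of $S_0$ as $\Omega$, since this is true along $\Gamma$. Put
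$$W_0=\Sigma\cap\Omega_0,\qquad U_0=\Sigma\setminus W_0,\qquad E'=E_0\cup\Omega_0.$$

The bounded set $\Omega\setminus\Omega_0$ has trace $W\cap U_0$, and its boundary in $\operatorname{int}N$ lies in $S\setminus S_0$. Applying $(*)$ to its union with $E_0$ gives $|W\cap U_0|\le|S\setminus S_0|$. Therefore
$$P(E')=|S_0|+|U_0|\le P(E)-|U\setminus U_0|.\tag{10}$$

We claim that
$$\chi(S_0)\le\chi(\Sigma).\tag{11}$$

*Case (a).* The cycle $Z=\partial E-\partial E'$ is carried by $(S\setminus S_0)\cup\bigcup V_i$, with multiplicity at most one. By (9), $\mathbf M(Z)\le(2n+2)a$. Outside a compact set, $Z$ is the sum of some of the cusps. By Lemma 3 and (4), $Z\in\mathcal Z$. Using $(*)$ and (4), we obtain
$$\partial E'-\Sigma\in\mathcal Z,\qquad\mathcal F(\partial E'-\Sigma)<\varepsilon.$$
So $P(E')\ge|\Sigma|$ by (3). Now (8) and (10) give
$$|U\setminus U_0|\le2\delta b.\tag{12}$$

On the other hand, $V_i\cap\{\sigma\ge-\log b\}$ has area $ab$, and $1-\cos\Theta\ge1$ on it. By (8),
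$$|U\cap V_i|\ge ab-2\delta b>2\delta b.$$
If $S_0$ had no boundary in $V_i$, then $V_i\subset W_0$, and this would contradict (12). So $S_0$ has at least $n$ boundary components. It is connected and orientable, and its genus is at least that of $\Gamma\cong C$. This proves (11).

*Case (b).* Every component of $S_0\setminus\operatorname{int}\Gamma$ has a boundary circle on $\partial\Gamma$. That circle is not null-homotopic in $M$, so the component is not a disc and has $\chi\le0$. Hence $\chi(S_0)\le\chi(\Gamma)=\chi(\Sigma)$.

### Step 5. The stability inequality

Along $\partial S_0$, let $\mathbf e$ be the unit conormal in $\Sigma$ pointing out of $W$, and let $\mu$ be the outward conormal of $S_0$. For a surface with contact angle $\omega$,
$$\nu=\sin\omega\,\mathbf e+\cos\omega\,\partial_t,\qquad\mu=\cos\omega\,\mathbf e-\sin\omega\,\partial_t.$$

Consider a variation with normal speed $\varphi$ whose boundary moves with velocity $w\mathbf e$, so that $\varphi=w\sin\omega$ on the boundary. The first variation of $\mathcal A$ is
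$$\int_{S_0}(H+h)\varphi+\int_{\partial S_0}(\cos\omega-\cos\Theta)\,w.$$
Since $\Sigma$ is totally geodesic, differentiating $\cos\omega=\langle\nu,\partial_t\rangle$ gives
$$\dot\omega=-\partial_\mu\varphi+w\cos\omega\,A(\mu,\mu).$$
So the second variation at the minimizer is the nonnegative quadratic form
$$\begin{aligned}I(\varphi,\varphi)={}&\int_{S_0}|\nabla\varphi|^2-\big(\operatorname{Ric}(\nu,\nu)+|A|^2-\partial_\nu h\big)\varphi^2\\&+\int_{\partial S_0}\Big(\frac{\partial_{\mathbf e}\Theta}{\sin\Theta}-\cot\Theta\,A(\mu,\mu)\Big)\varphi^2.\end{aligned}$$

Let $T$ be the unit tangent of $\partial S_0$, and let $k$ be its geodesic curvature in $S_0$. The vector $\nabla_TT$ is a multiple of $\mathbf e$, so $k=\cot\Theta\,A(T,T)$. Since $H=-h$,
$$-\cot\Theta\,A(\mu,\mu)=k+h\cot\Theta.$$
By our choice of angle,
$$\frac{\partial_{\mathbf e}\Theta}{\sin\Theta}=\partial_{\mathbf e}\log\tan\frac\Theta2=\partial_{\mathbf e}\sigma.$$

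The set $U_0$ lies in the cusps, where $\Delta_\Sigma\sigma=-1$. Its boundary is $\partial S_0$, with inward conormal $\mathbf e$. The lengths of the horocycles tend to zero at infinity. So the divergence theorem gives
$$\int_{\partial S_0}\partial_{\mathbf e}\sigma=|U_0|.$$
This identity needs no control on the length or shape of $\partial S_0$.

Put
$$\mathcal D=I(1,1)+\frac12\int_{S_0}(R+2+|A|^2),$$
a sum of nonnegative terms. By (2) and Gauss–Bonnet,
$$\mathcal D=2\pi\chi(S_0)+|S_0|+|U_0|+\int_{S_0}\big(\partial_\nu h-\tfrac12h^2\big)+\int_{\partial S_0}h\cot\Theta.$$
Using (6), (10), (11) and $2\pi\chi(\Sigma)=-|\Sigma|$, we find
$$\mathcal D\le P(E)-|\Sigma|+b\int_{S_0}\partial_\nu f+O(b^2).$$
By (5) and the divergence theorem,
$$\int_{S_0}\partial_\nu f=\int_{\Omega_0}\Delta f+\int_{W_0}\partial_tf\le\int_{\Omega_0}\Delta f-|C|.$$
Combining this with (7) gives
$$0\le\mathcal D\le b\Big(-\int_\Omega f+\int_{\Omega_0}\Delta f-|C|\Big)+O(b^2).\tag{13}$$

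### Step 6. The limit $b\to0$

Keep $\delta$ and $f$ fixed. Along a sequence $b\to0$, the sets $E$ converge in $L^1_{\rm loc}$ to a set $E_\infty\supset E_0$ with $P(E_\infty)\le|\Sigma|$.

By $(*)$ and (8), we have $P(E)\le P(F)+2\delta b$ whenever $F\triangle E$ is compactly contained in a ball of volume less than $v/2$. By the usual cut-and-paste argument, $E_\infty$ minimizes perimeter in such balls. So $\partial E_\infty$ is a smooth, properly embedded minimal surface contained in $N$.

On compact subsets of $\operatorname{int}N$, the sets $E$ locally minimize perimeter plus $\int h$, and $h\to0$ smoothly. Hence $S\to\partial E_\infty$ smoothly there, with multiplicity one.

Let $L$ be the component of $\partial E_\infty$ containing the limit of the graphs $\Gamma$. By the strong maximum principle, either $L=\Sigma$ or $L\cap\Sigma=\emptyset$.

Suppose $L=\Sigma$. The perimeter bound forces $E_\infty=E_0$. Thus $\Omega\to\emptyset$ in $L^1_{\rm loc}$, and $S$ eventually misses every compact subset of $\operatorname{int}N$. A fixed point at height $r/2$ over the interior of $C$ lies above $\Gamma$, hence outside $\Omega_0$. Since $\operatorname{int}N$ is connected, $\Omega_0$ also eventually misses every compact subset of $\operatorname{int}N$. The right side of (13) is then $b(-|C|+o(1))$, which is negative for small $b$. This contradiction shows that $L\cap\Sigma=\emptyset$.

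Every compact subset of $L$ is therefore a smooth limit of pieces of $S$. Since $L$ is connected, these pieces belong to $S_0$. By (13), $\mathcal D\to0$. Hence $A=0$ and $R=-2$ on $L$, and $I(1,1)\to0$.

Transplant any $\varphi\in C_c^\infty(L)$ to $S_0$. Then
$$I(1,\varphi)^2\le I(1,1)\,I(\varphi,\varphi)\to0,$$
so $\int_L\operatorname{Ric}(\nu,\nu)\varphi=0$. Thus $\operatorname{Ric}(\nu,\nu)=0$ on $L$, and $K_L=-1$ by (2).

It follows that $|L|$ is a multiple of $2\pi$. By Step 3 and (4),
$$|\Sigma|\ge|L|\ge|C|-a>|\Sigma|-2\pi.$$
Therefore $|L|=|\Sigma|$ and $L=\partial E_\infty$. Lemma 2 gives $L-\Sigma\in\mathcal Z$, so $L$ is a leaf.

Finally, let $\delta\to0$. By Step 3, the height of $L$ over $C$ tends to zero. Lemma 4 completes the proof of Proposition 5. ∎

## 4. Proof of Theorem A

Finite topology, inequality (1), and $K=-1$ in the equality case were proved in Lemma 1. It remains to prove the assertions about $\Psi$.

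### A collar of uniform width

We first show that $\Psi$ is a local isometry on $(-t_1,t_1)\times\Sigma$ for some $t_1>0$.

For this we may assume $\varepsilon<\infty$ and pass to the cover of $M$ corresponding to the image of $\pi_1(\Sigma)$. The surface $\Sigma$ lifts to a properly embedded copy of itself. Hypotheses (a) and (b) lift as well, because projection increases neither mass nor flat norm. So we are in the setting of Section 3, and it suffices to treat the side $N$.

Let $c(t)=\Psi(t,p)$ for a point $p$ in the interior of $C$. By Lemma 4 there are $0<t_0<r_0$ such that every leaf $L$ meeting $c([0,t_0])$ has the following properties:

- $\mathcal F(L-\Sigma)<\varepsilon$;
- $L$ contains a graph over $C$ of area at least $|C|-a$;
- $L$ meets $c([0,r_0])$ exactly once, and transversally.

Such a leaf satisfies all the hypotheses imposed on $\Sigma$ in Section 3. Indeed, by (3) it has the minimizing property with $\varepsilon-\mathcal F(L-\Sigma)$ in place of $\varepsilon$. It attains equality in (1) by Gauss–Bonnet. The graph over $C$ shows that $\pi_1(L)\to\pi_1(M)$ is onto.

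In case (b) we must also check the ends of $L$. The complement of the graph in $L$ has no disc components, and its Euler characteristic is $\chi(L)-\chi(\Sigma)=0$. So it consists of annuli. Every end loop of $L$ is therefore homotopic to an end loop of $\Sigma$.

Let $\mathcal T$ be the set of $t\in[0,t_0]$ such that $c(t)$ lies on a leaf. It contains $0$, and it is closed by Lemma 4. If $t\in\mathcal T$ and $t<t_0$, apply Proposition 5 to a leaf $L$ through $c(t)$, with $E_L$ in place of $E_0$. The resulting surfaces are also leaves relative to $\Sigma$. They cross $c$ at times $t_j>t$ with $t_j\to t$. Hence $\mathcal T=[0,t_0]$.

Next we determine the ambient curvature along these leaves. Write $\mathcal R(X,X)=\operatorname{Rm}(X,\nu,\nu,X)$ for tangent vectors $X$, so that $\operatorname{tr}\mathcal R=\operatorname{Ric}(\nu,\nu)$. For a normal variation $u\nu$ of a totally geodesic surface, the linearization of the equation $A=0$ is
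$$\nabla^2u+u\,\mathcal R=0.\tag{14}$$

By Proposition 5, each of our leaves $L$ is a smooth one-sided limit of totally geodesic surfaces disjoint from it. Write these as graphs over an exhaustion of $L$, and normalize the graph functions at one point. The Harnack inequality and elliptic estimates give a positive solution $u$ of (14) on $L$.

By Lemma 1, $\operatorname{tr}\mathcal R=0$, so $u$ is harmonic. A complete surface of finite area is parabolic, so $u$ is constant. Hence $\mathcal R=0$. With the Gauss and Codazzi equations, this shows that $\operatorname{Ric}$ has eigenvalues $-1,-1,0$ along $L$, with kernel spanned by $\nu$.

The tangent plane of a leaf through $c(t)$ is therefore the $(-1)$-eigenspace of $\operatorname{Ric}$ at $c(t)$. This plane depends smoothly on $t$. Exponentiating it, we obtain a smooth family of totally geodesic isometric immersions $F_t:\mathbb H^2\to M$, each the universal covering of a leaf. Write
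$$\partial_tF_t=dF_t(X_t)+u_t\nu.$$

Each $X_t$ is a Killing field, and $\nabla^2u_t=0$ by (14). Since $\mathbb H^2$ has no nonzero parallel vector field, $u_t$ is a constant. It is nonzero because $c$ is transverse to the leaves. Precompose $F_t$ with the isometries generated by $-X_t$. The metric $g$ then pulls back to
$$u_t^2\,dt^2+g_{\mathbb H^2}.$$
After reparametrizing $t$, this is a product metric whose $t$-lines are the geodesics normal to $\Sigma$. This proves the claim.

### Injectivity

We return to the original manifold $M$. For $|t|<t_1$, the vector $\partial_t\Psi$ spans $\ker\operatorname{Ric}$. So if $\Psi(s,x)\in\Sigma$ with $|s|<t_1$, the totally geodesic surface $\Psi(s,\Sigma)$ is tangent to $\Sigma$, and hence is contained in it. Since $\Sigma$ is embedded near $p$, there is $\tau\in(0,t_1/2)$ such that this cannot happen for $0<|s|<2\tau$.

Suppose $\Psi(t,x)=\Psi(t',x')$ with $|t|,|t'|<\tau$. The two normal geodesics have the same velocity at that point, up to a sign $\pm$. So $\Psi(t\mp t',x)=x'$, with velocity $\pm\nu(x')$. It follows that $t=\pm t'$, that $x=x'$, and that the sign is $+$. Thus $\Psi$ is an embedding on $(-\tau,\tau)\times\Sigma$.

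### Continuation

Suppose $\Psi$ is a local isometry on $[0,s)\times\Sigma$, where $s|\Sigma|<\varepsilon$. By continuity, the same holds on $[0,s]\times\Sigma$.

The map $\Psi_s=\Psi(s,\cdot)$ is a totally geodesic isometric immersion. It is proper, since it is at bounded distance from the inclusion. Its tangent planes are determined by $\operatorname{Ric}$. So it is a finite covering of a properly embedded hyperbolic surface $L$.

Truncating $[0,s]\times\Sigma$ along horocycles shows that
$$(\Psi_s)_\#\Sigma-\Sigma\in\mathcal Z,\qquad\mathcal F\big((\Psi_s)_\#\Sigma-\Sigma\big)\le s|\Sigma|.$$
If $L$ were nonorientable, then $(\Psi_s)_\#\Sigma=0$, contradicting (3). So $(\Psi_s)_\#\Sigma=mL$ for an integer $m\ge1$ with $m|L|=|\Sigma|$.

For $X\in\mathcal Z_0$ with $\mathcal F(X)<\varepsilon-s|\Sigma|$, (3) gives
$$\mathbf M(L+X)+(m-1)|L|\ge\mathbf M(mL+X)\ge m|L|.$$
Thus $L$ has the required minimizing property. In case (b), each end loop of $L$ has a power homotopic to an end loop of $\Sigma$, so it is not null-homotopic.

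The uniform collar result therefore applies to $L$, and $\Psi$ is a local isometry beyond $s$. The same argument works for negative times. Hence $\Psi$ is a local isometry for $|t|<\varepsilon/|\Sigma|$. If $\varepsilon=\infty$, its domain is complete, so it is a covering. ∎

## 5. Proof of Corollary B

We may assume $|F|<\infty$. Minimize mass among the currents $F+\partial Q$ with $Q\in BV_{\rm loc}(M;\mathbb Z)$. After adding integer constants, a minimizing sequence $Q_j$ is bounded in $BV_{\rm loc}$ by the Poincaré inequality. So a minimizer exists.

By codimension-one regularity, the minimizer is a locally finite sum $\sum m_i\Sigma_i$, with $m_i\ge1$, of disjoint, connected, oriented, properly embedded surfaces. Each $\Sigma_i$ is homologically $\infty$-minimizing. Replace $m_i\Sigma_i$ by $m_i$ parallel copies of $\Sigma_i$. This gives a properly embedded surface $F'$ dual to $\alpha$. By Lemma 1,
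$$2\pi x(\alpha)\le2\pi\chi_-(F')\le\sum m_i|\Sigma_i|\le|F|.$$

Suppose equality holds and $|F|>0$. Then the sum is finite and nonempty, each $\Sigma_i$ satisfies $|\Sigma_i|=-2\pi\chi(\Sigma_i)$, and $\chi_-(F')=x(\alpha)$.

Every component of $F'$ has negative Euler characteristic. So a compression of $F'$ would strictly decrease $\chi_-$ without changing the dual class. Hence $F'$ is incompressible. By the loop theorem, each $\Sigma_i$ is $\pi_1$-injective. Theorem A(b) now applies to $\Sigma_1$ with $\varepsilon=\infty$. ∎

## 6. Remarks on the hypotheses

**Local minimality.** Suppose $\Sigma$ is not $\varepsilon$-minimizing for any $\varepsilon>0$. Then it is a $C^1_{\rm loc}$ limit of compactly supported modifications of smaller area. This follows by penalization, in the spirit of White [Wh].

Take compactly supported cycles $X_j$ with $\mathbf M(\Sigma+X_j)<|\Sigma|$ and $\varepsilon_j=\mathcal F(X_j)\to0$. Fix a smooth compact domain $D$. Choose a compactly supported 2-form of comass at most one that extends the area form of $\Sigma\cap D$. It gives a constant $c$ such that $\mathbf M(\Sigma+\partial Q)\ge|\Sigma|-c\,\mathcal F(\partial Q)$ whenever $\operatorname{spt}Q\subset D$. Let $T_j$ minimize
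$$\mathbf M(T)+(c+1)\big(\mathcal F(T-\Sigma)-\varepsilon_j\big)_+$$
among the currents $T=\Sigma+X_j+\partial Q$ with $\operatorname{spt}Q\subset D$.

The minimum is less than $|\Sigma|$. Every subsequential limit $\Sigma+\partial Q$ thus satisfies $\mathbf M(\Sigma+\partial Q)+(c+1)\mathcal F(\partial Q)\le|\Sigma|$, and so equals $\Sigma$. The masses converge, and the $T_j$ have uniformly bounded mean curvature in the interior of $D$. Allard's theorem gives $C^1_{\rm loc}$ convergence there. Now let $D$ exhaust $M$.

In particular, a closed surface that minimizes area among $C^1$-close surfaces satisfies (a).

**Completeness of $M$ is needed.** Let $\Sigma$ be a complete noncompact hyperbolic surface of finite area. Near $t=0$, consider
$$g=dt^2+(1-t^4)^2g_\Sigma.$$
Then $R=-2+48t^2+O(t^4)\ge-2$, and $g$ does not split.

Since $\Sigma$ is noncompact, there is a function $\phi$ with $\Delta_\Sigma\phi=1$. The unit field $Y$ in the direction of $\partial_t+t|t|\nabla^\Sigma\phi$ satisfies
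$$\operatorname{div}Y=t|t|+O(|t|^3),$$
locally uniformly on $\Sigma$. So $t\operatorname{div}Y\ge0$ on some neighborhood $M'=\{|t|<r(x)\}$. By the divergence theorem, $\Sigma$ is homologically area-minimizing in $M'$. Since $H_2(M')=0$, it is $\infty$-minimizing. All hypotheses of the equality case of Theorem A hold, except completeness of $M'$.

**Finite area is needed.** Let $\Sigma$ be a complete oriented hyperbolic surface of finite topology and infinite area. It carries a nonconstant harmonic function $u$ with $1\le u\le2$. The metric $g_\Sigma+u^2dt^2$ on $\Sigma\times\mathbb R$ is complete and has $R=-2$. Its slices are hyperbolic and totally geodesic, and they are calibrated by the area form of $\Sigma$. However, $\mathcal R=-u^{-1}\nabla^2u$ does not vanish identically, so the metric does not split along them.

## References

[Am] L. Ambrozio, *Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds*, J. Geom. Anal. 25 (2015), 1001–1017.

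[AR] M. Anderson and L. Rodríguez, *Minimal surfaces and 3-manifolds of nonnegative Ricci curvature*, Math. Ann. 284 (1989), 461–475.

[BC] P. Bérard and P. Castillon, *Inverse spectral positivity for surfaces*, Rev. Mat. Iberoam. 30 (2014), 1237–1264.

[CCE] A. Carlotto, O. Chodosh and M. Eichmair, *Effective versions of the positive mass theorem*, Invent. Math. 206 (2016), 975–1016.

[CEM] O. Chodosh, M. Eichmair and V. Moraru, *A splitting theorem for scalar curvature*, Comm. Pure Appl. Math. 72 (2019), 1231–1242.

[Cr] T. Cruz, *Band width estimates and rigidity of manifolds with negative curvature*, arXiv:2606.25132.

[DM1] G. De Philippis and F. Maggi, *Regularity of free boundaries in anisotropic capillarity problems and the validity of Young's law*, Arch. Ration. Mech. Anal. 216 (2015), 473–568.

[DM2] G. De Philippis and F. Maggi, *Dimensional estimates for singular sets in geometric variational problems with free boundaries*, J. Reine Angew. Math. 725 (2017), 217–234.

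[Gr] M. Gromov, *Four lectures on scalar curvature*, arXiv:1908.10612.

[HW] H. Hong and G. Wang, *A splitting theorem for 3-manifold with nonnegative scalar curvature and mean-convex boundary*, arXiv:2501.08677.

[Li] C. Li, *A polyhedron comparison theorem for 3-manifolds with positive scalar curvature*, Invent. Math. 219 (2020), 1–37.

[Lim] V. Lima, *Area estimates and rigidity of non-compact H-surfaces in 3-manifolds*, arXiv:1706.06729.

[Liu] G. Liu, *3-manifolds with nonnegative Ricci curvature*, Invent. Math. 193 (2013), 367–375.

[Ma] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge University Press, 2012.

[MM] M. Micallef and V. Moraru, *Splitting of 3-manifolds and rigidity of area-minimising surfaces*, Proc. Amer. Math. Soc. 143 (2015), 2865–2872.

[Mo] V. Moraru, *On area comparison and rigidity involving the scalar curvature*, J. Geom. Anal. 26 (2016), 294–312.

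[Nu] I. Nunes, *Rigidity of area-minimizing hyperbolic surfaces in three-manifolds*, J. Geom. Anal. 23 (2013), 1290–1302; arXiv:1103.4805.

[Re] A. Reznikov, *Yamabe spectra*, arXiv:dg-ga/9411002.

[Ta] J. Taylor, *Boundary regularity for solutions to various capillarity and free boundary problems*, Comm. Partial Differential Equations 2 (1977), 323–357.

[Wh] B. White, *A strong minimax property of nondegenerate minimal submanifolds*, J. Reine Angew. Math. 457 (1994), 203–218.

[Wu] Y. Wu, *Capillary surfaces in manifolds with nonnegative scalar curvature and strictly mean convex boundary*, arXiv:2405.03993.
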